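# Modular moonshine from the exterior square

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem with which Borcherds [B98] settled Ryba's modular moonshine conjectures for large primes. The proof compares one duplication formula for the monster vertex algebra with the action of the Virasoro algebra on its Tate cohomology. It uses neither a computer search nor the monster Lie algebra.

**Contents.**

1. Introduction.

   Notation.

2. The pieces of lowest degree.
3. Changes of coordinate.
4. The duplication formula.
5. The vanishing of $\hat H^1$.
6. Open problems.

## 1. Introduction.

Let $g$ be an element of type $pA$ in the monster $M$. Ryba [R] predicted that its centralizer acts on a graded vertex algebra over $\mathbf F_p$ whose Brauer characters are Hauptmoduls. For odd $p$, Borcherds and Ryba [B-R] reduced this to the vanishing of $\hat H^1(g,V)$, where $V=V[1/2]$ is their self dual $\mathbf Z[1/2]$-form of the monster vertex algebra. They verified the vanishing for $p\le 11$. The remaining cases form the main theorem of [B98], numbered 4.1 there, which is our theorem 5.1: $\hat H^1(g,V)=0$ if $g$ has prime order $p\ge17$ or has type $13A$. (The separate calculation in [B98] for the types $3B$, $5B$, $7B$, $13B$ is not reconsidered here.)

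Borcherds's proof has three stages. Hodge theory for a $\mathbf Z_p$-form of the monster Lie algebra gives equations for the dimensions of the cohomology groups; this needs the integral no-ghost theorem of [B99]. A computer search modulo $3^{29}$ then finds the first few dimensions, and a recursion with six cases finds the others. Section 7 of [B98] asks for a conceptual replacement for the calculation. The later papers [C] and [CU] improve and extend the framework, but I know of no other proof of the theorem.

Our argument runs as follows. A residue calculation shows that if $p\nmid 2n$, then over $\mathbf Z_p$ the piece $V_{2n}$ is isomorphic to the degree $n$ part of $\bigwedge^2V$. That part involves only the $V_i$ with $i\le n+1$. So if $\hat H^1$ first appears in degree $N$, it vanishes in most even degrees between $N$ and $2N-2$. But $\hat H^1(g,V)$ is a Virasoro module of central charge 24, and the Virasoro relations do not allow such gaps. This forces $N\le3$. Two short commutator calculations and a few character values exclude these last cases.

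Several ingredients come from earlier work.

- The duplication formula is an integral version of the replication formula of level 2 used in [B92]. As an abstract isomorphism it is implicit in [B98, lemma 3.2] combined with [B99, theorem 7.1].
- Our map is modelled on Mandelstam's three-string vertex [M], and so on the bracket of the monster Lie algebra; formulas for that bracket are given in [D].
- One can also think of the map as the zero mode of the weight $3/2$ twist field of $V\otimes V$, acting as a supercharge. For twist fields as supercurrents see [DGH], for permutation twists and covering surfaces see [BDM] and [LM], and for their relation to replication see [T]. None of this theory is needed below.
- Lemma 2.2 is an instance of Green's theory of vertices and sources [G].
- Lemma 3.1 follows the idea in [CU] of importing integrality from the Leech lattice, where it is due to [B99].

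What is new is the direct proof of the duplication formula and the Virasoro argument of section 5, which makes the higher replication formulas unnecessary.

We use the following properties of $V$, which come from its construction in [FLM] and [B-R].

**(V1)** $V=\bigoplus_{n\ge-1}V_n$ is an $M$-stable $\mathbf Z[1/2]$-form of the monster vertex algebra, containing the vacuum $\mathbf 1$ and the conformal vector. The piece $V_n$ has weight $n+1$, and $\sum \operatorname{rank}(V_n)q^n=J(\tau)=j(\tau)-744$. In particular $V_{-1}$ is spanned by $\mathbf 1$, and $V_0=0$.

**(V2)** Each $V_n$ is self dual for the invariant bilinear form with $(\mathbf 1,\mathbf 1)=1$.

**(V3)** Let $V_\Lambda$ be the $\mathbf Z[1/2]$-form of the Leech lattice vertex algebra generated by the primary vectors $e^\lambda$. The subalgebra $V^\sigma$ fixed by an involution $\sigma$ of type $2B$ is the subalgebra of $V_\Lambda$ fixed by a lift of $-1$.

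### Notation.

- $a[f]$, $\langle\ \rangle$: defined before lemma 3.2.
- $E_n$: the antisymmetric tensors of degree $n$ (weight $n+2$) in $V\otimes V$.
- $G$: the group generated by an element $g$ of odd prime order $p$.
- $\hat H^1(g,A)$: the $\mathbf F_p$-vector space $\operatorname{Ker}(1+g+\dots+g^{p-1})/(g-1)A$. For $A=V_n$ it is unchanged by tensoring $A$ with $\mathbf Z_p$.
- $I$: the augmentation ideal of $\mathbf Z_p[G]$.
- Lattice: in section 2, a finitely generated free $\mathbf Z_p$-module with a group action.
- $L_k$: the Virasoro operators. They commute with $M$, the adjoint of $L_k$ is $L_{-k}$, and $[L_j,L_k]=(j-k)L_{j+k}+2(j^3-j)\delta_{j+k,0}$.
- $R(\phi)$: the action of a change of coordinate, defined in section 3.

## 2. The pieces of lowest degree.

This section contains all the representation theory we need. We use the Krull–Schmidt theorem for lattices, and the classical fact that the indecomposable $G$-lattices are $\mathbf Z_p$, $\mathbf Z_p[G]$ and $I$ (see [CR]). On these three lattices $g$ has trace $1$, $0$, $-1$, and $\hat H^1$ is $0$, $0$, $\mathbf F_p$. So $\hat H^1(g,A)=0$ exactly when $A$ has a basis permuted by $g$.

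**Lemma 2.1.** *If $\hat H^1$ vanishes for the $G$-lattices $A$ and $B$, then it vanishes for $A\otimes B$ and $\bigwedge^2A$.*

*Proof.* The product of two permuted bases is a permuted basis, and $\bigwedge^2A$ is a summand of $A\otimes A$ because $p$ is odd. ∎

**Lemma 2.2.** *Let $G$ be a Sylow subgroup of a finite group $K$, and let $A$ be a $K$-lattice. If $g$ has nonnegative trace on every absolutely irreducible constituent of $A\otimes\mathbf Q_p$, then $\hat H^1(g,A)=0$.*

*Proof.* Suppose $A\otimes\mathbf Q_p$ has a proper nonzero submodule $U$. Then $A$ is an extension of the lattice $A/(A\cap U)$ by $A\cap U$, and we finish by induction on the rank and the cohomology exact sequence. So we may assume that $A\otimes\mathbf Q_p$ is irreducible, and hence that $A$ is indecomposable.

Since $[K:G]$ is a unit, $A$ is a summand of the lattice induced from its restriction to $G$. It is therefore a summand of $\operatorname{Ind}_G^KB$ for one indecomposable $G$-lattice $B$. By Mackey's formula, the restriction of $\operatorname{Ind}_G^KB$ to $G$ is a sum of free modules and of twists of $B$ by automorphisms of $G$. These twists have the same rank as $B$, so they are isomorphic to $B$.

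Hence, as a $G$-lattice, $A$ is the sum of $B^r$ and a free module. If $\hat H^1(g,A)\neq0$ then $B=I$ and $r>0$, so $g$ has trace $-r<0$ on $A$. This contradicts the hypothesis. ∎

**Corollary 2.3.** *If $g\in M$ has prime order $p\ge17$ or has type $13A$, then $\hat H^1(g,V_1)=0$. If $p=47$, then also $\hat H^1(g,V_2)=0$.*

*Proof.* The irreducible constituents of $V_1$ have degrees $1$ and $196883$, and those of $V_2$ have degrees $1$, $196883$ and $21296876$ ([B92, section 9]). The character values below are from [A].

If $p\ge17$ then $p^2\nmid|M|$, and we apply lemma 2.2 with $K=M$. The character of degree $196883$ takes the following values.

| order of $g$ | 17 | 19 | 23 | 29 | 31 | 41 | 47 | 59 | 71 |
|---|---|---|---|---|---|---|---|---|---|
| trace | 6 | 5 | 3 | 2 | 2 | 1 | 0 | 0 | 0 |

The character of degree $21296876$ has value $1$ on elements of order 47.

An element of type $13A$ lies in a subgroup $K=2.\mathbf B$, the double cover of the baby monster, and $13^2\nmid|K|$. The character of degree $196883$ restricts to $K$ as $1+4371+96255+96256$. The traces of $g$ on these four constituents are $1,3,3,4$, so lemma 2.2 applies again. ∎

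## 3. Changes of coordinate.

Here we check that $V$ is stable under changes of coordinate, and we record the standard rules for correlation functions in the form we need.

The power series $\phi(u)=\lambda u+\cdots$ with $\lambda\ne0$ form a group under composition. It acts on any complex vertex operator algebra by operators $R(\phi)$; see [H] or [FB, chapter 6]. The series $\lambda u$ acts as $\lambda^{L_0}$, and for $k>0$ the time $s$ flow of $u^{k+1}d/du$ acts as $e^{sL_k}$. Thus
$$e^{sL_1}=R\Big(\frac u{1-su}\Big),\qquad e^{sL_2}=R\Big(\frac u{\sqrt{1-2su^2}}\Big).$$
If $a$ is primary of weight $h$, then
$$R(\phi)Y(a,z)=\phi'(z)^hY(a,\phi(z))R(\phi).\tag{1}$$

**Lemma 3.1.** *If $\phi$ has coefficients in $\mathbf Z[1/2]$ and $\phi'(0)$ is a unit, then $R(\phi)V\subseteq V$. Moreover every term of the series $e^{-L_{-2}/2}$ maps $V$ into $V$.*

*Proof.* The vectors $v\in V_\Lambda$ with $R(\phi)v\in V_\Lambda$ include $\mathbf 1$. By (1), they are stable under all modes of the generators $e^\lambda$. So $R(\phi)$ preserves $V_\Lambda$. It commutes with automorphisms, so by (V3) it preserves $V^\sigma$, and also $W=\sum_{m\in M}mV^\sigma$.

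Now $\sigma$ acts as $-1$ on $V/W$, because $v+\sigma v\in W$. The commutators $[\sigma,m]$ therefore act trivially on $V/W$, and so does all of $M$, since $M$ is simple and nonabelian. Thus $-1=1$ on $V/W$, and $V=W$.

In particular $e^{-L_2/2}=R(u/\sqrt{1+u^2})$ preserves $V$. Taking adjoints and using (V2) gives the last statement. ∎

By a *chart* we mean a holomorphic germ $f(u)$ at $u=0$ with $f'(0)\neq0$, and we call $f(0)$ its *centre*. Given vectors $a_i\in V\otimes\mathbf C$ and charts $f_i$ with distinct centres $z_i$, put
$$a_1[f_1]\cdots a_r[f_r]=Y(a_1',z_1)\cdots Y(a_r',z_r)\mathbf 1,\qquad a_i'=R(f_i-z_i)a_i.$$
This is an element of $\prod_n (V_n\otimes\mathbf C)$, interpreted as follows. Each homogeneous component of the right side is the expansion of a rational function of the $z_i$, with poles only where two of them coincide, and we take the value of that function. It does not depend on the order of the factors [FHL]. We write $\langle a_1[f_1]\cdots a_r[f_r]\rangle$ for the coefficient of $\mathbf 1$.

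**Lemma 3.2.** *Let $X=a_1[f_1]\cdots a_r[f_r]$.*

1. *If $a_i$ has weight $h$, replacing $f_i(u)$ by $f_i(\lambda u)$ multiplies $X$ by $\lambda^h$.*
2. *For $k\ge-1$, the vector $L_kX$ is the derivative at $s=0$ of the result of replacing every $f_i$ by $f_i+sf_i^{k+1}$. Hence $\lambda^{L_0}$ replaces every $f_i$ by $\lambda f_i$. Likewise $e^{sL_2}$ replaces every $f_i$ by $f_i/\sqrt{1-2sf_i^2}$, as power series in $s$.*
3. *$\langle X\rangle$ is unchanged if all the $f_i$ are composed with one Möbius transformation that keeps their centres finite.*
4. *If $X'=\prod_jc_j[\psi_j]$ and the $\psi_j$ have nonzero centres, then*
$$(X',X)=\Big\langle\prod_ia_i[f_i]\prod_jc_j[1/\psi_j]\Big\rangle .$$
*The left side is summed by weight, and converges locally uniformly where all $|f_i(0)\psi_j(0)|<1$.*

*Proof.* Part 1 holds because $R(\lambda u)=\lambda^{L_0}$.

In part 2, the derivative of one factor $Y(a',z)$ is
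$$\sum_{j\ge-1}\binom{k+1}{j+1}z^{k-j}\,Y(L_ja',z)=[L_k,Y(a',z)],$$
and $L_k\mathbf 1=0$. The other two statements follow by integrating the flows.

Part 3 follows from part 2, since $(\mathbf 1,L_kX)=0$ for $k=-1,0,1$.

For part 4, invariance of the form means that the adjoint of $Y(c,z)$ is $Y(e^{zL_1}(-z^{-2})^{L_0}c,1/z)$. We have
$$e^{zL_1}(-z^{-2})^{L_0}=R\Big(\frac1{z+u}-\frac1z\Big).$$
So $(X',\lambda^{L_0}X)$ is the Taylor series in $\lambda$ of the rational function $\langle\prod a_i[\lambda f_i]\prod c_j[1/\psi_j]\rangle$. Its finite poles occur only where $\lambda f_i(0)\psi_j(0)=1$, so we may put $\lambda=1$. ∎

## 4. The duplication formula.

We now construct a map $\mu:E_n\to V_{2n}$ and show that it multiplies the bilinear form by $n/32$. Fix $n\ge1$ and put $h=n+2$. Then $E_n$ has weight $h$ and $V_{2n}$ has weight $2h-3$.

For $x=a\otimes b$, write $x\{f\}=a[f]\,b[-f]$, and extend this linearly in $x$. Define
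$$\Phi x=e^{-L_{-2}/2}\,x\{\sqrt{1+u}\}.$$
For $x\in E_n$, let $\mu x$ be the component of $\Phi x$ of weight $2h-3$.

**Lemma 4.1.** *$\mu$ maps $E_n$ into $V_{2n}$ and commutes with $M$.*

*Proof.* For $a,b\in V$ we have
$$(a\otimes b)\{\sqrt{1+u}\}=Y(a',1)Y(b',-1)\mathbf 1=e^{-L_{-1}}Y(a',2)b',$$
where $a',b'\in V$ by lemma 3.1. The operators $L_{-1}^k/k!$ preserve $V$, as they are the coefficients of $v\mapsto Y(v,z)\mathbf 1$. So do the terms of $e^{-L_{-2}/2}$, by lemma 3.1. All the operations involved commute with $M$. ∎

**Proposition 4.2.** *If $x,y\in E_n$, then $(\mu x,\mu y)=\dfrac n{32}(x,y)$.*

*Proof.* Put
$$\phi_t(u)=\sqrt{\frac{1+u/t}{1+tu}},\qquad C(t)=\big\langle x\{t\phi_t\}\;y\{1/\phi_t\}\big\rangle,\qquad \eta=\frac{t^2C(t)\,dt}{(1-t^2)^3},$$
where the square root is chosen so that $\phi_t(0)=1$. The four centres in $C(t)$ are $\pm t$ and $\pm1$. The coefficients of $\phi_t$ are Laurent polynomials in $t$, and $\phi_t'(0)=(1-t^2)/2t$. So $C$ is a rational function, and $\eta$ has no poles outside $0,\infty,\pm1$. We show that $(\mu x,\mu y)$ is the residue of $\eta$ at $0$, and then evaluate it by moving to $t=1$.

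*Step 1: $(\mu x,\mu y)=\operatorname{Res}_0\eta$.* The operators $L_2$, $L_{-2}$ and $[L_2/2,L_{-2}/2]=L_0+3$ span a copy of $\mathfrak{sl}_2$. They therefore satisfy the formal identity
$$e^{rL_2/2}\,e^{sL_{-2}/2}=\exp\Big(\frac{sL_{-2}}{2(1-rs)}\Big)\,(1-rs)^{-L_0-3}\,\exp\Big(\frac{rL_2}{2(1-rs)}\Big),$$
which can be checked with $2\times2$ matrices. Set $r=-t^2$ and $s=-1$, and multiply on the left by $t^{L_0}$. With $\beta=t^2/(1-t^2)$, this gives
$$e^{-L_2/2}\,t^{L_0}\,e^{-L_{-2}/2}=(1-t^2)^{-3}\,e^{-\beta L_{-2}/2}\Big(\frac t{1-t^2}\Big)^{L_0}e^{-\beta L_2/2}.$$
On each side, a matrix entry between weights $w$ and $w'$ is divisible by $t^{\max(w,w')}$. So we may pair both sides with $x\{\sqrt{1+u}\}$ and $y\{\sqrt{1+u}\}$, obtaining power series in $t$.

Put $f(u)=\sqrt{(1+u)/(1+t^2u)}=\phi_t(tu)$. By lemma 3.2(2),
$$e^{-\beta L_2/2}\,x\{\sqrt{1+u}\}=x\{\sqrt{1-t^2}\,f\}=(1-t^2)^{L_0/2}\,x\{f\},$$
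and similarly for $y$. Using parts 2, 4 and 1 of lemma 3.2, we get
$$(\Phi y,t^{L_0}\Phi x)=\frac{(y\{f\},t^{L_0}x\{f\})}{(1-t^2)^3}=\frac{\langle x\{tf\}\,y\{1/f\}\rangle}{(1-t^2)^3}=\frac{t^{2h}C(t)}{(1-t^2)^3}.$$
Now compare the coefficients of $t^{2h-3}$.

*Step 2: $\operatorname{Res}_0\eta=-\operatorname{Res}_1\eta$.* We have $\phi_{1/t}=1/\phi_t$, so invariance under $z\mapsto1/z$ gives $C(1/t)=C(t)$.

We also have $\phi_{-t}(u)=\phi_t(-u)$. The substitution $u\mapsto-u$ contributes the factor $(-1)^{2h}=1$, and $x\{-\psi\}=-x\{\psi\}$ for any chart $\psi$ with nonzero centre, because $x$ is antisymmetric. So $C(-t)=-C(t)$.

It follows that $\eta$ is invariant under both $t\mapsto1/t$ and $t\mapsto-t$. Its residues at $0$ and $\infty$ are therefore equal, and so are its residues at $1$ and $-1$. The four residues add up to zero.

*Step 3: the expansion at $t=1$.* Put $\epsilon=\dfrac{t-1}{2(t+1)}$. We claim that
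$$C=(1+4h\epsilon^2)(x,y)+O(\epsilon^4).\tag{2}$$
This holds for all $x,y\in V\otimes V$ of weight $h$, so we may take $x=a\otimes b$ and $y=c\otimes d$.

The Möbius map $z\mapsto(z-\sqrt t)/(z+\sqrt t)$ takes the charts $t\phi_t,\ -t\phi_t,\ 1/\phi_t,\ -1/\phi_t$ to $\chi,\ 1/\chi,\ -\chi,\ -1/\chi$, where
$$\chi=\frac{\sqrt t\,\phi_t-1}{\sqrt t\,\phi_t+1}.$$
Let $\kappa(u)=(1-u)/(1+u)$. From $t\phi_t^2=(t+u)/(1+tu)$ we find $\chi/(1+\chi^2)=\epsilon\kappa$. Since $\chi$ is small, this gives
$$\chi=\epsilon\xi,\qquad \xi=\kappa+\epsilon^2\kappa^3+O(\epsilon^4).$$
By lemma 3.2,
$$C=\big(b[\xi]\,d[-\xi],\ \epsilon^{2L_0}\,a[\xi]\,c[-\xi]\big)=\langle a[\xi]\,c[-\xi]\rangle\,\langle b[\xi]\,d[-\xi]\rangle+O(\epsilon^4).$$
The last equality holds because the weight 0 space is spanned by $\mathbf 1$ and the weight 1 space is zero.

Now apply the Möbius map $\kappa$, which satisfies $\kappa(\kappa(z))=z$ and $\kappa(-z)=1/\kappa(z)$. It takes $\xi$ and $-\xi$ to $\theta$ and $1/\theta$, where
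$$\theta=u-\epsilon^2\,\frac{(1-u)^3}{2(1+u)}+O(\epsilon^4)=u+\epsilon^2\Big(-\frac12+2u+\cdots\Big)+O(\epsilon^4).$$
Since $a[u]=a$, lemma 3.2(2) gives $a[\theta]=a+\epsilon^2Da+O(\epsilon^4)$. Here $D=-\frac12L_{-1}+2L_0+\cdots$, and the omitted terms are multiples of the $L_k$ with $k>0$. Hence
$$\langle a[\xi]\,c[-\xi]\rangle=(c[\theta],a[\theta])=(a,c)+\epsilon^2\big((Da,c)+(a,Dc)\big)+O(\epsilon^4),$$
and similarly for $b$ and $d$. Multiplying the two expansions, we get
$$C=(x,y)+\epsilon^2\big((Dx,y)+(x,Dy)\big)+O(\epsilon^4),$$
where $D$ acts on $V\otimes V$ as $D\otimes1+1\otimes D$. As $x$ and $y$ both have weight $h$, only the term $2L_0$ of $D$ contributes. This gives (2).

Finally, substituting $t=(1+2\epsilon)/(1-2\epsilon)$ gives
$$\eta=-\frac{(1-4\epsilon^2)^2}{128\,\epsilon^3}\,C\,d\epsilon .$$
By (2),
$$-\operatorname{Res}_1\eta=\frac{4h-8}{128}(x,y)=\frac n{32}(x,y).$$
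Together with steps 1 and 2, this is the proposition. ∎

**Corollary 4.3.** *If $n\ge1$ and $p\nmid2n$, then after tensoring with $\mathbf Z_p$ there is an isomorphism of $M$-modules*
$$V_{2n}\;\cong\; V_{n+1}\ \oplus\bigoplus_{0<i<j,\ i+j=n}(V_i\otimes V_j)\ \oplus\ {\textstyle\bigwedge^2}V_{n/2},$$
*where the last term is omitted for odd $n$.*

*Proof.* The right side is $E_n$, with $V_{n+1}$ coming from $V_{-1}\otimes V_{n+1}$. The ranks of the $E_n$ have generating function $\frac12(J(\tau)^2-J(2\tau))$. The function
$$J(\tau)^2-J(2\tau)-J(\tau/2)-J((\tau+1)/2)$$
is invariant under $SL_2(\mathbf Z)$ and holomorphic everywhere, including the cusp, so it is constant. Its coefficient of $q^n$ is $2\operatorname{rank}E_n-2\operatorname{rank}V_{2n}$. Hence $E_n$ and $V_{2n}$ have equal rank.

Both modules are self dual, since $E_n$ is an orthogonal summand of the degree $n$ part of $V\otimes V$. By proposition 4.2, $\mu$ multiplies the form by a $p$-adic unit. Comparing Gram determinants shows that $\det\mu$ is a $p$-adic unit. ∎

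## 5. The vanishing of $\hat H^1$.

**Theorem 5.1.** *Let $g\in M$ have prime order $p\ge17$, or be of type $13A$. Then $\hat H^1(g,V)=0$.*

*Proof.* Write $H_n=\hat H^1(g,V_n)$ and $d_n=\dim H_n$. The $L_k$ commute with $g$, so they induce maps $H_n\to H_{n-k}$ satisfying the Virasoro relations, with $L_0=n+1$ on $H_n$. Corollary 4.3 and lemma 2.1 show that, for $n\ge1$,
$$d_{2n}=d_{n+1}\quad\text{if } p\nmid n \text{ and } d_i=0\text{ for all } i<n.\tag{3}$$

Suppose the theorem is false, and let $N$ be minimal with $H_N\ne0$. Then $L_kH_N=0$ for all $k>0$. By (V1) and corollary 2.3 we have $N\ge2$, and $N\geq3$ if $p=47$.

*Case 1: $N\ge4$.* Choose $k$ as follows.

- If $N$ is even, take $k=0$, unless $p\mid N$, when we take $k=2$.
- If $N$ is odd, take $k=1$, unless $p\mid N+1$, when we take $k=3$.

Then $N+k=2n$ with $p\nmid n$. Also $k\le N-3$, since $N\ge2p-1$ in the two exceptional cases. So $n+1<N$, and (3) gives $H_{N+k}=0$.

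This is a contradiction if $k=0$. If $k>0$, then on $H_N$ we have
$$L_kL_{-k}=2k(N+1)+2(k^3-k)=2k(N+k^2).$$
For $k=1,2,3$ this scalar is congruent mod $p$ to $2(N+1)$, $16$, $48$ respectively, and so is nonzero. Thus $L_{-k}$ embeds $H_N$ in $H_{N+k}$, which is again a contradiction.

*Case 2: $N=3$.* By (3), $d_6=d_4=d_3$. Suppose $v,w\in H_3$ satisfy
$$L_{-2}L_{-1}v+L_{-3}w=0.$$
Applying $L_3$ gives $40v+72w=0$, and applying $L_1L_2$ gives $256v+40w=0$. The determinant of these equations is $-2^6\cdot263$, and the prime $263$ does not divide $|M|$. So $v=w=0$. Therefore $H_3\oplus H_3$ embeds in $H_6$, which contradicts $d_6=d_3>0$.

*Case 3: $N=2$, so that $p\ne47$.* By (3), $d_4=d_3$. Suppose $v\in H_2$ and $w\in H_3$ satisfy
$$L_{-2}v+L_{-1}w=0.$$
Applying $L_2$ gives $24v+3L_1w=0$, so $L_1w=-8v$. Applying $L_1$ to the displayed equation then gives $8w=5L_{-1}v$. Applying $L_1$ once more gives $-64v=30v$, that is, $94v=0$. Hence $v=0$, and then $w=0$. Therefore $H_2\oplus H_3$ embeds in $H_4$, which contradicts $d_4=d_3$ and $d_2>0$.

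All cases are impossible, so the theorem holds. ∎

Apart from corollary 2.3, this argument needs only $p\ge5$. So for every $g\in M$ of prime order $p\geq5$, the vanishing of $\hat H^1(g,V)$ is equivalent to that of $\hat H^1(g,V_1)$. Some information about $V_1$ is unavoidable: an element of type $13B$ has trace $-1$ on $V_1$, so its $\hat H^1$ is nonzero there.

## 6. Open problems.

1. If $p\mid n$, then $\mu$ is not an isomorphism over $\mathbf Z_p$. Are $E_n\otimes\mathbf Z_p$ and $V_{2n}\otimes\mathbf Z_p$ nevertheless isomorphic as $M$-modules?

2. The argument of section 5 divides by 2 and 3. Is there a variant for these primes?

3. Corollary 4.3 is an isomorphism of modules for the whole monster, not only for $G$. Can it be applied to elements of composite order, as in [U], or to the conjecture of [CU]?
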